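\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\G}{\Gamma}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\AGaL}{\mathrm{A\Gamma L}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\M}{\mathrm{M}}

\begin{document}

\title[$3$-CSH locally $2\K_n$ graphs: a short proof]
{A short proof of the classification of finite $3$-connected-set-homogeneous locally $2\K_n$ graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 05C25, 05E18, 20B25.}

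\begin{abstract}
Zhou classified the finite locally $2\K_n$ graphs that are $3$-connected-set-homogeneous but not $3$-connected-homogeneous: they are the line graphs of seven kinds of $2$-arc-transitive graphs. We give a short proof of this theorem. Its hardest case, in which the underlying graph is not $3$-arc-transitive, was originally settled with the lists of $2$-transitive groups and with computer calculations. Here it follows from the fact that $m(m-1)$ and $2m-1$ are coprime. The proof is elementary up to its last step, which names the $3$-homogeneous permutation groups that occur. By a theorem of Kantor, that step does not need the classification of finite simple groups either.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of Zhou's classification~\cite{Zhou} of the $3$-connected-set-homogeneous graphs which are locally $2\K_n$. We first fix notation and recall where the question comes from.

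All graphs and groups are finite. For a vertex $u$ of a graph $\G$, we write $\G(u)$ for its neighborhood and $[\G(u)]$ for the subgraph induced on it. If every $[\G(u)]$ is a disjoint union of two complete graphs $\K_n$, then $\G$ is \emph{locally $2\K_n$}. For $G\leq\Aut(\G)$, the stabilizer $G_u$ acts on $\G(u)$ with image $G_u^{\G(u)}$ and kernel $G_u^{[1]}$. The symbols $C_n$, $\Alt_n$ and $\Sym_n$ stand for cyclic, alternating and symmetric groups, and
\[
\Frob(20)=\AGL(1,5),\qquad \M_{16}=\langle a,b\mid a^8=b^2=1,\ bab=a^5\rangle .
\]
A permutation group is \emph{$t$-homogeneous} if it is transitive on $t$-element subsets.

Consider the connected induced subgraphs of $\G$ with at most $s$ vertices. If isomorphic ones always lie in the same $\Aut(\G)$-orbit, then $\G$ is \emph{$s$-connected-set-homogeneous} ($s$-CSH). If all isomorphisms between them are restrictions of automorphisms, then $\G$ is \emph{$s$-connected-homogeneous} ($s$-CH). For results on $s$-CH graphs, see \cite{DFPZ,LiZhou}. When disconnected subgraphs are admitted too, the two conditions are equivalent, by a recent theorem of Li, Yin and Zhou~\cite{LYZ}. For connected subgraphs they are not. In girth at least $4$, the difference between $3$-CSH and $3$-CH is the difference between transitivity on $2$-paths and on $2$-arcs, which was studied by Conder and Praeger~\cite{CP}. Zhou \cite[Problem~B]{Zhou21} asked what happens in girth $3$, and gave the answer for locally $2\K_n$ graphs in~\cite{Zhou}.

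The answer is expressed in terms of the line graph $L(\Sigma)$ of a graph $\Sigma$. An \emph{$s$-arc} is a walk $(v_0,\dots,v_s)$ with $v_{i-1}\neq v_{i+1}$ for $0<i<s$. A regular graph $\Sigma$ is \emph{$s$-arc-transitive}, or \emph{$s$-arc-regular}, if $\Aut(\Sigma)$ acts transitively, or regularly, on its $s$-arcs. It is \emph{locally $3$-transitive}, or \emph{locally $3$-homogeneous}, if each group $\Aut(\Sigma)_u^{\Sigma(u)}$ has the property named. An arc-transitive graph has \emph{type $2^2$} if it has valency $3$ and its vertex and edge stabilizers are $\Sym_3$ and $C_4$. It has \emph{type $\mathcal{Q}_2^6$} if it has valency $5$ and these stabilizers are $\Frob(20)\times C_2$ and $\M_{16}$. The classification consists of the following two theorems.

\begin{theorem}[{\cite[Theorem~1.2]{Zhou}}]\label{th:CH}
A connected locally $2\K_n$ graph with $n\geq2$ is $3$-CH if and only if it is the line graph of a graph which is $3$-arc-transitive and locally $3$-transitive.
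\end{theorem}

\begin{theorem}[{\cite[Theorems~1.5 and~4.8]{Zhou}}]\label{th:main}
A connected locally $2\K_n$ graph with $n\geq2$ is $3$-CSH but not $3$-CH if and only if it is the line graph of a graph $\Sigma$ of one of the following kinds, where $G=\Aut(\Sigma)$ and $u\in V(\Sigma)$:
\begin{enumerate}
\item $\Sigma$ has valency $4$ and is $3$-arc-regular;
\item $\Sigma$ has valency $5$ and is $3$-arc-regular;
\item $\Sigma$ has valency $8$ and is $3$-arc-transitive, and $G_u^{\Sigma(u)}\cong C_2^3\rtimes(C_7\rtimes C_t)$ with $t\in\{1,3\}$;
\item $\Sigma$ has valency $32$ and is $3$-arc-transitive, and $G_u^{\Sigma(u)}\cong C_2^5\rtimes(C_{31}\rtimes C_5)$;
\item $\Sigma$ has valency $q+1$ for a prime power $q\equiv3\pmod4$ and is $3$-arc-transitive, and $G_u^{\Sigma(u)}\cong\PSL(2,q).\langle\eta\rangle$ for a field automorphism $\eta$;
\item $\Sigma$ has type $\mathcal{Q}_2^6$;
\item $\Sigma$ has type $2^2$.
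\end{enumerate}
Moreover, $G_u\cong\Alt_4\times C_3$ in {\rm(1)} and $G_u\cong\Frob(20)\times C_4$ in {\rm(2)}.
\end{theorem}

\noindent\textbf{Remark on Theorems~\ref{th:CH} and~\ref{th:main}.}
Connectedness, which is explicit in \cite[Theorem~4.8]{Zhou}, costs nothing: a graph is $3$-CSH or $3$-CH exactly when its components are isomorphic and have that property. The groups in (3) and (4) are $\AGL(1,8)$, $\AGaL(1,8)$ and $\AGaL(1,32)$, and the actions in (3)--(5) are the natural ones. This is forced by $2$-transitivity. Indeed, in (3) and (4) a point stabilizer normalizes a Singer cycle, and in (5) a subgroup of index $q+1$ in $\PSL(2,q)$ is a Borel subgroup.
\medskip

We deduce Theorem~\ref{th:main} from the next result, which we prove from first principles.

\begin{theorem}\label{th:CSH}
A connected locally $2\K_n$ graph with $n\geq2$ is $3$-CSH if and only if it is the line graph of a graph $\Sigma$ such that either
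\begin{enumerate}
\item[(a)] $\Sigma$ is $3$-arc-transitive and locally $3$-homogeneous, or
\item[(b)] $\Sigma$ has type $2^2$ or $\mathcal{Q}_2^6$.
\end{enumerate}
The graphs in {\rm(b)} are not $3$-arc-transitive.
\end{theorem}

The main saving comes when $\Sigma$ is not $3$-arc-transitive. In that case \cite{Zhou} goes through the affine and the almost simple $2$-transitive groups, using Guralnick's theorem on subgroups of prime power index and {\tt Magma}. We replace all of this by one count, in Lemma~\ref{lem:count}. We also do without the local theory of $3$-CSH graphs from \cite{Zhou21}, the analysis of $\frac32$-transitive groups of ranks $3$, $4$ and $7$, and the tables of stabilizers for valencies $4$ and $5$. Of the classification results quoted in \cite{Zhou} we keep just one, Proposition~\ref{prop:LPS}, and only to name the groups occurring in Theorem~\ref{th:CSH}~(a). It can in turn be replaced by a 1972 theorem of Kantor~\cite{Kantor}.

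Several ingredients are not new. As in \cite{Zhou}, we pass to the clique graph, following Devillers, Jin, Li and Praeger \cite{DJLP1,DJLP2}, and our proof of Theorem~\ref{th:CH} is in essence Zhou's. Lemma~\ref{lem:kernel} is known \cite{Morgan,Potocnik,ZhouFeng}. We prove it by the usual Thompson subgroup argument, in the spirit of Weiss~\cite{Weiss}. Lemma~\ref{lem:hom} is standard, and Lemma~\ref{lem:list} is due to Kantor. The count in Lemma~\ref{lem:count} adapts the familiar one relating the parameters of a symmetric design.

\section{Preliminaries}

The \emph{clique graph} of $\G$ has the maximal cliques of $\G$ as its vertices, two of them being adjacent when they intersect.

\begin{lem}\label{lem:clique}
Let $\G$ be a connected locally $2\K_n$ graph with $n\geq2$, and let $\Sigma$ be its clique graph. Then $\Sigma$ is connected and triangle-free, and has valency $n+1$. Up to isomorphism it is the unique regular graph with $L(\Sigma)\cong\G$, and its action on edges identifies $\Aut(\Sigma)$ with $\Aut(\G)$.
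\end{lem}

\begin{proof}
A vertex $x$ of $\G$ lies in exactly two maximal cliques, obtained by adding $x$ to the components of $[\G(x)]$. They have $n+1$ vertices each and meet only in $x$. Sending $x$ to this pair is an isomorphism $\G\to L(\Sigma)$, since two vertices of $\G$ are adjacent exactly when they share a maximal clique. So $\Sigma$ is connected of valency $n+1$. A triangle in $\Sigma$ would give an edge between the two components of some $[\G(x)]$. Each automorphism of $\G$ permutes the maximal cliques, and so comes from a unique automorphism of $\Sigma$.

Suppose that $\G=L(\Sigma')$ with $\Sigma'$ regular. The two ends of an edge $x$ of $\Sigma'$ split $\G(x)$ into two cliques, which must be the two components. Hence the maximal cliques of $\G$ are the sets of edges at the vertices of $\Sigma'$, and $\Sigma'\cong\Sigma$.
\end{proof}

From now on, $\Sigma$ and $\G=L(\Sigma)$ are as in Lemma~\ref{lem:clique}. We fix an edge $e=\{u,v\}$ of $\Sigma$ and put
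\begin{gather*}
G=\Aut(\Sigma),\qquad X=G_u^{\Sigma(u)},\qquad B=\Sigma(u)-\{v\},\qquad D=\Sigma(v)-\{u\},\\
P=G_u\cap G_v,\qquad Q=G_u^{[1]},\qquad R=G_u^{[1]}\cap G_v^{[1]}.
\end{gather*}
Thus $X=G_u/Q$ and $X_v=P/Q$, while $P$ and $R$ are normal in the edge stabilizer $G_e$. An \emph{$s$-path} is a subgraph, not necessarily induced, which is a path with $s$ edges. As $\Sigma$ has no triangles, the $3$-paths with middle edge $e$ correspond to the $n^2$ pairs in $B\times D$.

\begin{lem}\label{lem:basic}
Suppose that $\Sigma$ is arc-transitive.
\begin{enumerate}
\item A subgroup of $P$ which is normal in both $G_u$ and $G_e$ is trivial. In particular, so is a subgroup which is characteristic in both $Q$ and $P$.
\item Every prime divisor of $|P|$ divides $|X_v|$.
\item If $X$ is sharply $2$-transitive, then every pair in $B\times D$ has stabilizer $R$ in $P$.
\end{enumerate}
\end{lem}

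\begin{proof}
By connectedness $G=\langle G_u,G_e\rangle$, and a normal subgroup of $G$ that fixes one vertex fixes all of them. This gives (1). If a prime $r$ does not divide $|X_v|$, then all elements of order $r$ in $P$ lie in $Q$. They generate a subgroup characteristic in both groups, so (2) follows from (1). In (3), an element of $P$ fixing a point of $B$ fixes $B$ pointwise, and likewise for $D$.
\end{proof}

For an abelian $p$-group $A$, let $\Omega(A)=\{a\in A\mid a^p=1\}$.

\begin{lem}\label{lem:kernel}
Suppose that $\Sigma$ is arc-transitive, $n\in\{3,4\}$ and $X=\AGL(1,n+1)$, that is, $X=\Alt_4$ or $\Frob(20)$. Then $R=1$, the group $Q$ is cyclic, and $G_u\cong X\times Q$.
\end{lem}

\begin{proof}
Let $p$ be the prime dividing $n$, and write $X=K\rtimes X_v$ with $|K|=n+1$ and $X_v\cong C_n$. By Lemma~\ref{lem:basic}~(2), $P$ is a nontrivial $p$-group. If all its elementary abelian subgroups of largest order lay in $Q$, they would generate a nontrivial subgroup characteristic in both $P$ and $Q$. So one of them, say $E$, does not, and $|E:E\cap Q|=p$ because $P/Q$ is cyclic.

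The group $X$ acts by conjugation on the $\GF(p)$-space $V=\Omega(Z(Q))$. Since $V(E\cap Q)$ is elementary abelian, its order is at most $|E|$, and so $|V:V\cap E|\leq p$. Thus $EQ/Q$ centralizes a subspace of $V$ of codimension at most $1$. Two distinct $X$-conjugates of $EQ/Q$ generate a group $Y$, which is $\Alt_4$ if $p=3$ and dihedral of order $10$ if $p=2$. Then $W=C_V(Y)$ has codimension at most $2$. Being generated by elements of order $p$, the group $Y$ induces on $V/W$ a group that embeds in $\SL(2,p)$. This action is unfaithful, because $\SL(2,3)$ has only one involution and $|\SL(2,2)|=6$. Hence $K$, the unique minimal normal subgroup of $Y$, centralizes both $V/W$ and $W$. As $p\nmid|K|$, it centralizes $V$.

Now $\Omega(Z(P))\cap R$ lies in $V$ and is centralized by $KX_v=X$. So it is normal in $G_u$ as well as in $G_e$, and is trivial. Since $R$ is normal in the $p$-group $P$, it follows that $R=1$.

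Therefore $P$ embeds in $P^B\times P^D\cong C_n\times C_n$, where $P^B$ and $P^D$ are the groups induced on $B$ and $D$, and $Q$ embeds in $P^D$. The conjugates of $P$ in $G_u$ centralize $Q$ and generate $G_u$, so $Q$ is central in $G_u$. Hence $K$ lifts to a normal Sylow subgroup of $G_u$. Together with an element of $P$ mapping to a generator of $X_v$, which has order $n$, it generates a complement to $Q$.
\end{proof}

\begin{lem}\label{lem:hom}
Let $H$ be a $2$-transitive and $3$-homogeneous group of degree $n+1\geq3$, and let $f$ be the order of the group induced on a $3$-subset by its stabilizer. Then all orbits of a two-point stabilizer on the remaining points have length
\[
k=f(n-1)/6,
\]
and $k$ divides $n-1$. If $k=1$, then $n\in\{2,3,4,7\}$ and $H=\AGL(1,n+1)$.
\end{lem}

\begin{proof}
For distinct points $x,y,z$ we have
\[
\binom{n+1}{3}f=|H:H_{xyz}|=(n+1)\,n\,|H_{xy}:H_{xyz}|.
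\]
This gives the formula, and $k\mid n-1$ because $f\mid6$. If $k=1$, then $n-1$ divides $6$ and $H$ is sharply $2$-transitive. So $H=K\rtimes H_x$ with $K$ elementary abelian of order $3$, $4$, $5$ or $8$. In each case $H_x$, of order $n$, is a Sylow subgroup of $\Aut(K)$, which determines $H$.
\end{proof}

\section{Proofs of Theorems~\ref{th:CH} and~\ref{th:CSH}}

Call a subgraph $\K_{1,3}$ a \emph{claw}. Since $\Sigma$ is triangle-free, the vertices, edges, induced $2$-paths and triangles of $\G$ correspond to the edges, $2$-paths, $3$-paths and claws of $\Sigma$, respectively. Hence:
\begin{itemize}
\item[$(*)$] $\G$ is $3$-CSH if and only if $G$ is transitive on the edges, on the $2$-paths, on the $3$-paths and on the claws of $\Sigma$.
\end{itemize}
Transitivity on claws means that $\Sigma$ is vertex-transitive and $X$ is $3$-homogeneous.

\begin{proof}[Proof of Theorem~\ref{th:CH}]
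By the same correspondence, $\G$ is $3$-CH if and only if $G$ is transitive on the edges, on the $2$-arcs, on the $3$-arcs, and on the claws with an ordering of their edges. Transitivity on $3$-arcs implies transitivity on vertices, edges and $2$-arcs. Given this, the last condition says that $X$ is $3$-transitive.
\end{proof}

The next lemma is the heart of the argument.

\begin{lem}\label{lem:count}
Suppose that $\G$ is $3$-CSH and that $\Sigma$ is not $3$-arc-transitive. Then $\Sigma$ is arc-transitive, and
\begin{enumerate}
\item every involution of $G_e$ lies in $P$;
\item $P$ has two orbits on $B\times D$, each of length $n^2/2$;
\item $n\in\{2,4\}$ and $X=\AGL(1,n+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By $(*)$, $\Sigma$ is vertex-transitive and $X$ is both $2$- and $3$-homogeneous. A $2$-homogeneous group of degree at least $3$ is transitive. So $\Sigma$ is arc-transitive and $|G_e:P|=2$.

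An involution $t$ interchanging $u$ and $v$ would reverse the $3$-arc $(x,u,v,x^t)$, where $x\in B$. Transitivity on $3$-paths would then give transitivity on $3$-arcs. This proves (1). Next, $G_e$ is transitive on the $3$-paths with middle edge $e$. Its subgroup $P$ of index $2$ is not, as $\Sigma$ is not $3$-arc-transitive. This proves (2).

Since $|G_e|$ is even, (1) shows that $|P|$ is even, and then so is $|X|$ by Lemma~\ref{lem:basic}~(2). An involution of $X$ interchanges two points, so the $2$-homogeneous group $X$ is $2$-transitive. Hence $P$ is transitive on $B$ and on $D$, and Lemma~\ref{lem:hom} applies to $X$. Let $k$ be as in that lemma.

Regard one $P$-orbit on $B\times D$ as the edge set of a bipartite graph $\Delta$ with parts $B$ and $D$. Then $\Delta$ is regular of valency $m=n/2$. Fix $x\in B$. There are $m(m-1)$ two-arcs $(x,y,x')$ of $\Delta$ starting at $x$. The number that end at a given $x'$ is constant on each $P_x$-orbit in $B-\{x\}$, and these orbits all have length $k$. Therefore
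\[
k\mid m(m-1),\qquad\text{while}\qquad k\mid n-1=2m-1 .
\]
As $2m-1$ is coprime to $m(m-1)$, we get $k=1$. Since $n$ is even, (3) follows from Lemma~\ref{lem:hom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:CSH}]
If $\Sigma$ is $3$-arc-transitive, then by $(*)$ the graph $\G$ is $3$-CSH exactly when $X$ is $3$-homogeneous. It remains to show that (b) is equivalent to the hypothesis of Lemma~\ref{lem:count}.

Assume that hypothesis. Then $n\in\{2,4\}$, and $|P:R|=n^2/2$ by Lemmas~\ref{lem:count} and~\ref{lem:basic}~(3).

\smallskip
\noindent\textbf{Case 1.} $n=2$.

Here $|P:R|=2=|P:Q|$, so $Q=R$. This group is normal in $G_u$ and in $G_e$, and so it is trivial. Hence $G_u\cong\Sym_3$ and $|G_e|=4$. By Lemma~\ref{lem:count}~(1), $G_e$ has only one involution. Thus $G_e\cong C_4$ and $\Sigma$ has type $2^2$.

\smallskip
\noindent\textbf{Case 2.} $n=4$.

Lemma~\ref{lem:kernel} gives $R=1$. Hence $|P|=8$, $|Q|=2$ and $G_u\cong\Frob(20)\times C_2$. View $G_e$ as a permutation group on $B\cup D$, and take $a\in G_e-P$. Conjugation by $a$ interchanges the factors of the abelian group $P^B\times P^D$, which contains $a^2$. So we may identify this group with $\mathbb{Z}_4\times\mathbb{Z}_4$ in such a way that $(i,j)^a=(j,i)$. The subgroup $P$ has index $2$ in it and projects onto both factors, whence
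\[
P=\{(i,j)\mid i\equiv j\pmod 2\}.
\]
As $a$ commutes with $a^2$, we have $a^2=(i,i)$ for some $i$. If $i$ were even, then $a\cdot(i,0)$ would lie in $G_e-P$ and have square $(2i,2i)=(0,0)$, contrary to Lemma~\ref{lem:count}~(1). So $i$ is odd, $a$ has order $8$, and $a^4=(2,2)$. The involution $b=(0,2)\in P$ lies outside $\langle a\rangle$ and satisfies $bab=a\,b^ab=a^5$. Thus $G_e\cong\M_{16}$ and $\Sigma$ has type $\mathcal{Q}_2^6$.

\smallskip
Conversely, let $\Sigma$ have type $2^2$ or $\mathcal{Q}_2^6$. Then $P$ is a Sylow $2$-subgroup of $G_u$. So $P\cong C_2$, $X=\Sym_3$ and $Q=1$ in the first case, while $P\cong C_4\times C_2$ and $X=\Frob(20)$ in the second. Both groups $X$ are sharply $2$-transitive and $3$-homogeneous (in degree $5$, pass to complements). Hence $G$ is transitive on edges, on $2$-paths and on claws. In both cases $R=1$, using Lemma~\ref{lem:kernel} for the second, so $P$ is semiregular on $B\times D$.

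Now $C_4$ has one involution and $\M_{16}$ has three, namely $a^4$, $b$ and $a^4b$. In each case $P$ has equally many. So all involutions of $G_e$ lie in $P$, and none of them fixes a $3$-path with middle edge $e$. The $2$-group $G_e$, of order $n^2$, is therefore regular on these $n^2$ paths, and $\G$ is $3$-CSH by $(*)$. Finally, $\Sigma$ is not $3$-arc-transitive because $|P|<n^2$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

It remains to name the groups in Theorem~\ref{th:CSH}~(a) that are not $3$-transitive. We use the following result of Liebeck, Praeger and Saxl, which is also quoted in the proof of \cite[Lemma~4.2]{Zhou}.

\begin{prop}[{\cite[Proposition~4]{LPS}}]\label{prop:LPS}
Let $H$ be $2$-transitive but not $3$-transitive. Suppose that the orbits of a two-point stabilizer on the remaining points have a common length $k>1$. Then $H=\Sz(q)$ of degree $q^2+1$ with $q\geq8$, or $H=\AGaL(1,2^r)$ of degree $2^r$ with $r$ prime, or $\PSL(2,q)\leq H\leq\PGaL(2,q)$ of degree $q+1$.
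\end{prop}

\begin{lem}\label{lem:list}
A $2$-transitive group $H$ of degree $n+1\geq3$ is $3$-homogeneous but not $3$-transitive if and only if it is one of
\begin{gather*}
\Alt_4,\quad\Frob(20),\quad\AGL(1,8),\quad\AGaL(1,8),\quad\AGaL(1,32),\\
\PSL(2,q).\langle\eta\rangle\quad\text{with $q\equiv3\pmod4$ and $\eta$ a field automorphism,}
\end{gather*}
in its natural action.
\end{lem}

\begin{proof}
Let $H$ be $3$-homogeneous but not $3$-transitive. In the notation of Lemma~\ref{lem:hom}, we have $f\leq3$ and $n-1\leq6k$. If $k=1$, that lemma gives the first three groups. Otherwise Proposition~\ref{prop:LPS} applies. For $\Sz(q)$ the inequality would give $q^2-1\leq6(q-1)$, which is false. For $\AGaL(1,2^r)$ it gives $2^r-2\leq6r$, so $r\leq5$, and $r\neq2$ because $\AGaL(1,4)$ is $3$-transitive.

In the last case $H$ does not contain the $3$-transitive group $\PGL(2,q)$, so $q$ is odd. As $H\geq\PSL(2,q)$, we have $k\geq(q-1)/2$, and so $f=3$. The map $\sigma\colon x\mapsto-x$ induces a transposition on $\{0,1,-1\}$, so $\sigma\notin H$. Thus $-1$ is a nonsquare and $q\equiv3\pmod4$. Then $\Aut(\GF(q))$ has odd order. The image of $H$ in $\PGaL(2,q)/\PSL(2,q)=C_2\times\Aut(\GF(q))$ does not contain the first factor, and hence lies in the second, as required.

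Conversely, $\Alt_4$ and $\Frob(20)$ are $3$-homogeneous, by passing to complements, and are too small to be $3$-transitive. In the other groups the point stabilizers have odd order. So no element induces a transposition on a $3$-subset, and these groups are not $3$-transitive. The groups $\AGL(1,8)$ and $\AGaL(1,32)$ have orders $\binom83$ and $\binom{32}3$, both prime to $3$, and only their identity elements fix three points. Hence they are regular on $3$-subsets, and $\AGaL(1,8)$ is $3$-homogeneous as well. For $q\equiv3\pmod4$ we have $\PGL(2,q)=\langle\sigma\rangle\PSL(2,q)$, where $\sigma$ stabilizes a $3$-subset. So $\PSL(2,q)$ and its overgroups are $3$-homogeneous.
\end{proof}

\noindent\textbf{Remark on Lemma~\ref{lem:list}.}
Kantor \cite[Theorem~1]{Kantor} proved that a $3$-homogeneous group of degree at least $6$ which is not $3$-transitive is $\AGL(1,8)$, $\AGaL(1,8)$ or $\AGaL(1,32)$, or has degree $q+1$ with $q\equiv3\pmod4$ and lies between $\PSL(2,q)$ and $\PGaL(2,q)$. We started from Proposition~\ref{prop:LPS} so as to assume nothing beyond what \cite{Zhou} assumes. But $k>1$ and $f\leq3$ force $n+1\geq6$, so Kantor's theorem can be used in its place. The whole proof is then independent of the classification of finite simple groups.

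\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorems~\ref{th:CH} and~\ref{th:CSH}, the graph $\G$ is $3$-CSH but not $3$-CH if and only if (6) or (7) holds, or $\Sigma$ is $3$-arc-transitive and $X$ is one of the groups of Lemma~\ref{lem:list}. The entries of that list after the first two correspond to (3), (4) and (5).

Suppose that $\Sigma$ is $3$-arc-transitive and $X=\Alt_4$ or $\Frob(20)$. By Lemmas~\ref{lem:basic}~(3) and~\ref{lem:kernel}, $P$ is regular on $B\times D$. So $\Sigma$ is $3$-arc-regular, and (1) or (2) holds. Also $|Q|=n$, so $G_u\cong X\times C_n$ by Lemma~\ref{lem:kernel}.

Conversely, if (1) or (2) holds, then $X$ is $2$-transitive of degree $n+1$ with $n\in\{3,4\}$. The order of $X_v$ divides both $|P|=n^2$ and $n!$, so it is $3$ when $n=3$ and divides $8$ when $n=4$. As $\Sym_5$ has no subgroup of order $40$, we conclude that $X=\Alt_4$ or $\Frob(20)$.
\end{proof}

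\end{document}
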